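\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem*{cor}{COROLLARY}
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Ow}{{\mathcal O}}
\newcommand{\ebin}{E_{\mathrm{bin}}}
\newcommand{\eat}{E_{\mathrm{at}}}
\newcommand{\eh}{E_{\mathrm h}}
\newcommand{\er}{E_{\mathrm r}}
\newcommand{\hr}{h_{\mathrm r}}
\newcommand{\Gr}{G_{\mathrm r}}
\newcommand{\fr}{\phi_{\mathrm r}}
\newcommand{\vp}{\varphi}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\is}{inf\,spec}
\numberwithin{equation}{section}

\title[Lamb shift without cutoffs]{Lamb shift and expansion to all orders of the binding energy in the Nelson model without cutoffs}
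\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An electron of charge $e$ is coupled without cutoffs to a massless scalar field and is bound by the potential $-\gamma/|x|$, $\gamma=Ze^2/4\pi$. For every value of $e$ we prove that the binding energy has an asymptotic expansion to all orders in $\gamma^j\log^l(1/\gamma)$, and we determine it through order $\gamma^4$. The leading term is Balmer's, with the exact effective mass. The next is a Lamb shift which contains the Bethe logarithm and reduces the binding. At fixed $Z$ we obtain an expansion to all orders in $e^{2n}\log^l(1/e)$. This extends a result of Hainzl, Hirokawa, and Spohn, valid through order $e^6$, and proves their conjecture on the correction left after mass renormalization.
\end{abstract}
\maketitle

\section{Introduction}

Nelson's model \cite{N} of a charge coupled to a scalar Bose field is one of the few models of a radiating atom from which all cutoffs can be removed. It is therefore a natural place to ask whether the radiative corrections computed in physics describe the exact spectrum. We answer this question for the binding energy of a hydrogen-like atom. In our units $\hbar=c=1$ and the bare mass of the electron is $1/2$.

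Let $\F$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega$, field energy $\Hf=\int|k|a^*(k)a(k)dk$, and field momentum $\Pf=\int k\,a^*(k)a(k)dk$. Products of two vectors are scalar products. Set
\[
A=a(\vp),\qquad \vp(k)=\frac{(2\pi)^{-3/2}}{\sqrt{2|k|}}\,\frac{k}{|k|+k^2}.
\]
The renormalized Hamiltonian of a free electron with total momentum $p$ is
\begin{multline}\label{T}
T(p)=(p-\Pf)^2+\Hf-2e\big(A^*(p-\Pf)+(p-\Pf)A\big)\\+e^2(A^*A^*+AA+2A^*A),
\end{multline}
and that of the atom, on $L^2(\R^3)\otimes\F$ with $p=-i\nabla_x$, is
\begin{equation}
H=T(p)+V,\qquad V=-\frac{\gamma}{|x|},\qquad \gamma=\frac{Ze^2}{4\pi},
\end{equation}
see \cite{HiHS,HHS}. Both are closed semibounded forms for every $e$, by Lemma \ref{form}. We regard $e\in\R$ and $\gamma>0$ as independent parameters. All energies are even in $e$.

\begin{definition}
Let $E(p)=\is T(p)$ and $E^\gamma=\is H$. The binding energy and the effective mass $M$ are given by
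\[
\ebin=E(0)-E^\gamma,\qquad \frac1{2M}=\lim_{p\to0}\frac{E(p)-E(0)}{p^2}.
\]
\end{definition}

Hainzl, Hirokawa, and Spohn \cite{HHS} proved that, for fixed $Z$ and small $e>0$,
\begin{equation}\label{old}
\ebin=\frac{\gamma^2}4\Big(1+\frac{e^2}{6\pi^2}\Big)+\Ow\big(e^7\log(1/e)\big).
\end{equation}
They conjectured that $\ebin$ lies below the Balmer value $M\gamma^2/2$, by a relative amount of order $e^6\log(1/e)$. This concerns the order $e^{10}\log(1/e)$ in \eqref{old}.

To state our results, let $\phi$ be the normalized ground state of the operator $h=p^2/2M+V+M\gamma^2/2\ge0$. Recall that
\begin{equation}\label{mom}
\|p\phi\|^2=M^2\gamma^2,\qquad \|p^2\phi\|^2=5M^4\gamma^4,\qquad (p\phi,h\,p\phi)=2M^3\gamma^4.
\end{equation}
The Bethe logarithm \cite{Be}, which by scaling is a pure number, is
\[
\log k_0=\frac{\big(p\phi,\,h\log(2h/M\gamma^2)\,p\phi\big)}{(p\phi,h\,p\phi)}=2.984\ldots
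\]

\begin{thm}\label{lamb}
Let $e_1>0$ be arbitrary and $0<|e|\le e_1$. Then $M$ exists and is finite. There are a bounded function $b(e)$ and $\gamma_0>0$ such that, uniformly in $e$ and $0<\gamma\le\gamma_0$,
\begin{equation}\label{main}
\ebin=\frac{M\gamma^2}2-\frac{e^2M\gamma^4}{6\pi^2}\Big(\log\frac2{M\gamma^2}-\log k_0-b(e)+\Ow(\gamma^{1/20})\Big).
\end{equation}
As $e\to0$ one has $b(e)\to31/12$ and $2M=1+e^2/6\pi^2+o(e^2)$.
\end{thm}

The number $b(e)$ depends only on the free electron. It is the limit of \eqref{b} below.

\begin{thm}\label{all}
There are integers $l_j$ and coefficients $c_{jl}(e)$ such that, for all $N$ and $e_1$,
\begin{equation}\label{exp}
\ebin=\sum_{j=2}^N\sum_{l=0}^{l_j}c_{jl}(e)\,\gamma^j\log^l(1/\gamma)+\Ow(\gamma^{N+1/2})
\end{equation}
as $\gamma\to0$, uniformly in $|e|\le e_1$. Each $c_{jl}$ is locally bounded and has an asymptotic power series in $e^2$ at $e=0$. For $j\ge3$ one has $c_{jl}(e)=\Ow(e^2)$.
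\end{thm}

\begin{cor}
For fixed $Z>0$ and $e\downarrow0$, $\ebin$ has an asymptotic expansion to all orders in $e^{2n}\log^l(1/e)$, with finitely many $l$ for each $n$. For some integer $l$,
\begin{equation}\label{fixed}
\ebin=\frac{M\gamma^2}{2}\Big[1-\frac{e^2\gamma^2}{3\pi^2}\Big(\log\frac4{\gamma^2}-\log k_0-\frac{31}{12}\Big)+\Ow\big(e^8\log^l(1/e)\big)\Big].
\end{equation}
\end{cor}

\noindent{\bf Remark}. The square bracket in \eqref{fixed} equals
\[
1-\frac{Z^2}{12\pi^4}\,e^6\log(1/e)+\Ow(e^6).
\]
This proves the conjecture of \cite{HHS}, and shows that $\ebin$ has no power series in $e$ at fixed $Z$. By \eqref{main} the inequality $\ebin<M\gamma^2/2$ persists at every $e\neq0$, provided $\gamma$ is small. We do not claim that \eqref{exp} converges, and we do not determine $l_j$ for $j\ge5$.
\medskip

We know of no earlier improvement of \eqref{old} for the model without cutoffs. For the Pauli-Fierz model with an ultraviolet cutoff, Hainzl and Seiringer \cite{HS} derived the renormalized level shift to first order in the field coupling, and Barbaroux, Chen, Vougalter, and Vugalter \cite{BCVV} determined the binding energy through order $\alpha^5\log(1/\alpha)$, $\alpha$ being the fine structure constant. Expansions to all orders are known in that model when the cutoff is of the size of the Rydberg energy \cite{BFP,HH}. Lieb and Seiringer \cite{LS} showed for polaron models at any coupling that the effective mass governs the leading term in a slowly varying potential, and they asked for the corrections. The mass shell of the weakly coupled Nelson model is studied in \cite{P,AH,BDP}.

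Our proof works on one interval $s\le\gamma\le4s$ at a time and splits the field at an energy $\sigma$ slightly above $s^2$. The hard bosons, $|k|\ge\sigma$, dress the electron and are treated exactly. The soft ones are a small perturbation at every $e$. For Theorem \ref{all} we show that suitable finite differences in $\log\gamma$ almost annihilate $E^\gamma$. This requires no expansion of the dressed electron in $\sigma$. The addition of modes shell by shell is due to Pizzo \cite{P}, see also \cite{BFP}. The ordering of scales is modeled on Hepp's sectors \cite{He} and the expansion by regions \cite{BS}, and the passage from local approximations to one expansion on Campanato's argument \cite{C}.

Section \ref{self} treats the free electron and Section \ref{gse} the atom. Theorems \ref{lamb} and \ref{all} are proved in Sections \ref{pl} and \ref{pa}. The spectral facts needed at large $e$ and the operator inequalities are proved in Appendices \ref{appA} and \ref{appB}.

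\section{Self-energy and effective mass}\label{self}

From now on $|e|\le e_1$. Constants $c,C>0$ and error terms depend only on $e_1$, and on the order $N$ when one is fixed. Analytic perturbation theory is used in its version for forms \cite[Chapter VII]{K}. A subscript $\sigma$ on $T$, $E$, $H$ means that only the modes $|k|\ge\sigma$ are kept, in the Fock space as well as in the operator. For these modes we abbreviate
\begin{gather*}
\Pi=\Pf+e(A+A^*),\qquad v=2(p-\Pi),\qquad \ell=\log(1/\sigma),\\
D(p)=T_\sigma(p)-E_\sigma(0)=D-2p\Pi+p^2,\qquad \E(p)=\is D(p).
\end{gather*}
By Lemma \ref{pos}, $D(p)\ge0$.

We shall often restore omitted modes. Let $S$ be either $D(p)$ at a fixed $p\in\R^3$, or $H_\sigma-\is H_\sigma$. Replacing $p$ by $p-K$ gives
\[
S(K)=S-Kv+K^2\ge0,\qquad v(K)=v-2K.
\]
In the second case $S(K)=\exp(iKx)S\exp(-iKx)$. Positivity for all $K$ implies
\begin{equation}\label{vel}
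\pm v_j(K)\le\eta^{-1}S(K)+\eta\quad(\eta>0),\qquad S(K+k)\le2S(K)+2k^2.
\end{equation}
Adding the modes with $|k|$ in an interval $I\subset(0,\sigma)$ turns $S$ into $L+W(e)$, where
\begin{equation}\label{LW}
\begin{split}
L&=S(\Pf)+\Hf,\\
W(g)&=-g\big(A^*v(\Pf)+v(\Pf)A\big)+g^2(A^*A^*+AA+2A^*A).
\end{split}
\end{equation}
Here $A,\Pf,\Hf$ refer to the added modes only. For complex $|g|\le\sigma^{-1/2}$, Lemma \ref{softbd} gives
\begin{equation}\label{W}
|(\psi,W(g)\psi)|\le C|g|\sigma^{1/2}\|L^{1/2}\psi\|\,\|(L+\sigma)^{1/2}\psi\|.
\end{equation}
Hence $L+W(e)\ge-Ce^2\sigma^2$ for small $\sigma$. Testing with the vacuum of the added modes for the opposite bounds, we get
\begin{equation}\label{IR}
\begin{gathered}
E(p)\le E_\sigma(p),\qquad E(0)=E_\sigma(0)+\Ow(e^2\sigma^2),\\
E^\gamma=\is H_\sigma+\Ow(e^2\sigma^2).
\end{gathered}
\end{equation}

\begin{thm}\label{shell}
There are $\sigma_0,c_0\in(0,1/4)$ such that the following holds for $\sigma\le\sigma_0$ and $\rho_+=c_0\sqrt\sigma$.
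\begin{enumerate}
\item[(i)] For $|p|\le4\rho_+$, $\E(p)$ is a simple eigenvalue of $D(p)$ and the remaining spectrum lies above $\sigma/8$. The eigenvalue and its projection $Q(p)$ extend holomorphically to complex $|p|\le4\rho_+$, with $|\E(p)|\le\sigma/16$ and $\|Q(p)-Q(0)\|\le1/2$.
\item[(ii)] Write $\E(p)=\mu_\sigma p^2+\alpha_\sigma|p|^4+\dots$ and $\beta_\sigma=\|\partial_1Q(0)\|^2$. Then $\mu_\sigma$ has a limit $\mu_0$ as $\sigma\to0$, and
\begin{gather*}
0\le1-\mu_\sigma\le Ce^2,\qquad|\mu_\sigma-\mu_0|\le Ce^2\sigma,\\
|\alpha_\sigma|\le Ce^2\ell,\qquad\beta_\sigma\le Ce^2\ell^2.
\end{gather*}
\item[(iii)] One has $\mu_\sigma\ge c$ and
\begin{equation}\label{coer}
D(p)\ge c\min(p^2,1),\quad D+p^2\le C(1+p^2)D(p),\quad |x|^{-2}\le CD(p).
\end{equation}
\item[(iv)] $M$ exists and equals $1/2\mu_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{gap}, $0$ is a simple eigenvalue of $D$ with a gap of at least $\sigma/4$. By \eqref{vel} with $\eta=\sqrt\sigma$, the form $-2p\Pi+p^2$ is bounded by $Cc_0(D+\sigma)$. Take $c_0$ small.

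(ii) Add the modes $\sigma'\le|k|<\sigma$, where $\sigma'\ge\sigma/2$, with coupling $g$. In terms of \eqref{LW} with $S=D$, the operator at momentum $p$ is
\[
L+W(g)+p\,v(\Pf)+p^2-2g\,p(A+A^*).
\]
Here $L$ has the simple eigenvalue $0$ with gap at least $\sigma/4$. For complex $|p|\le c\sqrt\sigma$ and $|g|\le c/\sqrt\sigma$ the other terms are small relative to $L+\sigma$. So the eigenvalue and its projection are holomorphic there and bounded by $\sigma$ and $2$, respectively. The eigenvalue is even in $g$. Comparing $g=e$ with $g=0$ by the Schwarz lemma,
\[
|E_{\sigma'}(p)-E_\sigma(p)|\le Ce^2\sigma^2,\qquad \|Q_{\sigma'}(p)-Q_\sigma(p)\otimes P_\Omega\|\le C|e|\sqrt\sigma,
\]
where $P_\Omega$ projects onto the vacuum. Cauchy's estimates in $p$ give
\[
|\mu_{\sigma'}-\mu_\sigma|\le Ce^2\sigma,\qquad|\alpha_{\sigma'}-\alpha_\sigma|\le Ce^2,\qquad|\beta_{\sigma'}^{1/2}-\beta_\sigma^{1/2}|\le C|e|.
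\]
For $\sigma\in[\sigma_0/2,\sigma_0]$ the quantities $1-\mu_\sigma,\alpha_\sigma,\beta_\sigma$ are bounded by (i), and are $\Ow(e^2)$ by perturbation theory at $e=0$. Now sum over dyadic shells. The bound $\mu_\sigma\le1$ follows from $\E(p)\le p^2$.

(iii) By \eqref{IR} and Lemma \ref{pos}, $\E(p)\ge c\min(p^2,1)-C\sigma^2$. This gives the first inequality in \eqref{coer} for $|p|\ge\sigma^{3/4}$. For $|p|\le\sigma^{3/4}$, (i) gives $\E(p)=p^2(\mu_\sigma+\Ow(\sqrt\sigma))$. Comparison at $|p|=\sigma^{3/4}$ shows $\mu_\sigma\ge c$, and the first inequality follows for all $p$. The second is then a consequence of $D\le2D(p)+2p^2$. For the third, split a vector into its parts with $|p|\le1$ and $|p|>1$. On the first part use Hardy's inequality $|x|^{-2}\le4p^2$. On the second use $|x|^{-2}\le4(p-\Pf)^2$, Lemma \ref{form}, and $D(p)\ge c$.

(iv) Let $p\to0$ with $\sigma=|p|^{3/2}$. By \eqref{IR}, $E(p)-E(0)\le\mu_0p^2+o(p^2)$. For $S=D(p)$ and $I=(0,\sigma)$ we have
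\[
L\ge\inf_K\big(\E(p-K)+|K|\big)\ge\mu_0p^2-o(p^2),
\]
as one sees by treating $|K|\ge p^2$ and $|K|<p^2$ separately. By \eqref{W}, $L+W(e)\ge(1-C\sqrt\sigma)L-C\sigma^{3/2}$. This is the matching lower bound.
\end{proof}

We record the first orders of perturbation theory in $p$, omitting the index $\sigma$. Let $\Theta$ be the normalized ground state of $D$. It is invariant under rotations and under $k\to-k$, while $\Pi$ is odd. Define vectors $\xi_j$ and $\zeta(p)$, orthogonal to $\Theta$, by
\[
D\xi_j=2\Pi_j\Theta,\qquad D\zeta(p)=2(p\Pi)(p\xi)-(1-\mu)p^2\Theta.
\]
Then $\xi_j$ is odd and $\zeta$ is even under $k\to-k$. The Rayleigh-Schr\"odinger formulas read
\begin{equation}\label{RS}
\begin{gathered}
(\xi_i,\xi_j)=\beta\delta_{ij},\qquad(\xi_i,D\xi_j)=(1-\mu)\delta_{ij},\\
(\zeta,D\zeta)=\big((1-\mu)\beta-\alpha\big)|p|^4\le Ce^2\ell^2|p|^4.
\end{gathered}
\end{equation}
Moreover,
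\begin{equation}\label{id}
D(p)(\Theta+p\xi)=\mu p^2\Theta+p^2\,p\xi-D\zeta(p).
\end{equation}

\section{Ground state energy}\label{gse}

Let $s>0$ be small, fix $N\ge1$, and put
\[
s\le\gamma\le4s,\qquad \sigma=s^{9/5},\qquad \rho_-=s^{-1/20}\gamma,\qquad \tau=s^N\gamma^2.
\]
Thus $\rho_-/\rho_+$ is of order $s^{1/20}$. It is important that $\sigma$ does not vary with $\gamma$. In this section $h$ and $\phi$ are formed with the mass $M_\sigma=1/2\mu_\sigma$, and $\eat=-M_\sigma\gamma^2/2$. For $e\ne0$ let
\begin{equation}\label{b}
b_\sigma=\log\frac1\sigma-\frac{6\pi^2}{e^2}\big(2M_\sigma^2\beta_\sigma+5M_\sigma^3\alpha_\sigma\big).
\end{equation}

\begin{thm}\label{local}
There are numbers $a_0(s)$, $a_2(s)$, independent of $\gamma$ and tending to $E(0)$, $-M/2$ as $s\to0$, such that
\begin{multline}\label{loc}
E^\gamma=a_0(s)+a_2(s)\gamma^2\\+\frac{e^2M\gamma^4}{6\pi^2}\Big(\log\frac2{M\gamma^2}-\log k_0-b_\sigma\Big)+\Ow(e^2s^{4+1/20}).
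\end{multline}
\end{thm}

\subsection{Hard bosons}

Set $G=H_\sigma-E_\sigma(0)=D(p)+V$ and $\eh=\is G$. From here on $S=G-\eh$. We view vectors as functions of $p$ with values in Fock space. Let $\|\psi\|_+^2=(\psi,(D(p)+\gamma^2)\psi)$ and let $\|\cdot\|_-$ be the dual norm. By \eqref{vel} and \eqref{coer},
\begin{equation}\label{dual}
\begin{gathered}
\|V\psi\|_-\le C\gamma\|\psi\|,\qquad\|v_j\psi\|_-\le\gamma^{-1}\|\psi\|_+,\qquad\|\one_{|p|>1}\psi\|_-\le C\|\psi\|,\\
\|\psi\|_-^2\le C\int(1+p^2)\|(D+p^2)^{-1/2}\psi(p)\|^2dp.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{perp}
\|\psi\|_-\le C\sigma^{-1/2}\|\psi\|\quad\text{if $\psi(p)\perp\Theta$ for all $p$.}
\end{equation}

We first construct a reference operator. Let $\Theta_p=Q(p)\Theta/(\Theta,Q(p)\Theta)^{1/2}$ and let $J$ be the isometry $f\mapsto f(p)\Theta_p$ on $L^2(|p|\le\rho_-)$. Let $\hr$ be the compression of $\mu p^2+V$ to that space, with ground state $\fr$ and ground state energy $\er$. By dilation, $\hr/\gamma^2$ is unitarily equivalent to an operator independent of $\gamma$. By the min-max principle $\er=\eat+o(\gamma^2)$, and the remaining spectrum of $\hr$ lies above $\eat/4$. Put
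\begin{equation}\label{U}
\Gr=J\hr J^*+(1-JJ^*)D(p),\qquad U=G-\Gr=V+J(\E(p)-\hr)J^*.
\end{equation}
On the range of $1-JJ^*$ one has $D(p)\ge c\rho_-^2$. Hence $\er$ is a simple eigenvalue of $\Gr$ with gap at least $c\gamma^2$, and $\Gr+C\gamma^2$ is comparable to $D(p)+\gamma^2$.

\begin{lem}\label{ref}
$|(\psi,U\psi)|\le Cs^{1/20}\|\psi\|_+^2$. If $e^2\le s$, this remains true when $\mu$ is replaced by $1$ in $\hr$.
\end{lem}

\begin{proof}
We have $\gamma\|(1-JJ^*)\psi\|\le Cs^{1/20}\|\psi\|_+$. With \eqref{dual} this bounds all blocks of $V$ other than $J^*VJ$. Since $\|Jf-f\Theta\|\le C(\rho_-/\rho_+)\|f\|$, Hardy's inequality gives
\[
|(Jf,VJf)-(f,Vf)|\le Cs^{1/20}\gamma\|f\|\|pf\|.
\]
Finally $|\E(p)-\mu p^2|\le C|p|^4/\sigma$ and $|1-\mu|\le Ce^2$.
\end{proof}

Consequently $\eh=\eat+o(\gamma^2)$ is a simple eigenvalue of $G$. Call its normalized eigenvector $\Psi$. Then
\begin{equation}\label{hgap}
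(\psi,(G-E)\psi)\ge c\|\psi\|_+^2\qquad\text{for }\psi\perp\Psi,\ E\in\{\eat,\eh\}.
\end{equation}

\begin{lem}\label{hard}
With $\delta^2=e^2\ell^2\gamma^5/\sqrt\sigma$,
\begin{equation}\label{eh}
\eh=\eat+(2M_\sigma^3\beta+5M_\sigma^4\alpha)\gamma^4+\Ow(\delta^2).
\end{equation}
Moreover, uniformly for $0<\omega\le\sigma$,
\begin{equation}\label{resp}
(v\Psi,(S+\omega)^{-1}v\Psi)=3(1-\mu)+4\mu^2(p\phi,(h+\omega)^{-1}p\phi)+\Ow(\ell\sqrt\sigma).
\end{equation}
\end{lem}

\begin{proof}
{\bf Energy}: Take $\Phi=\Phi_0+\Phi_1+\Phi_2$ with
\[
\Phi_0=\phi(p)\Theta,\qquad\Phi_1=\one_{|p|\le1}\phi(p)\,p\xi,\qquad\Phi_2=\one_{|p|\le\rho_+}\phi(p)\zeta(p).
\]
By \eqref{id} the residual $r=(G-\eat)\Phi$ is
\begin{multline*}
r=(p^2+V-\eat)(\Phi_1+\Phi_2)-2p\Pi\,\Phi_2-\one_{\rho_+<|p|\le1}\phi D\zeta\\
+\one_{|p|>1}\phi\big((1-\mu)p^2\Theta-D\,p\xi\big).
\end{multline*}
We have $|\phi(p)|\le C\gamma^{5/2}(p^2+\gamma^2)^{-2}$ and $\|\zeta(p)\|\le C|e|\ell p^2/\sqrt\sigma$. Thus $\|(\Phi_1+\Phi_2)(p)\|\le C|e|\ell|p\phi(p)|$. By Hardy's inequality and \eqref{perp},
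\[
\|(V-\eat)(\Phi_1+\Phi_2)\|_-^2\le Ce^2\ell^2\gamma^6/\sigma\le C\delta^2.
\]
By parity $\Pi_j\zeta\perp\Theta$, so \eqref{vel} gives $\|D^{-1/2}\Pi_j\zeta\|\le C\sigma^{-1/2}\|D^{1/2}\zeta\|$. Hence, by \eqref{RS} and \eqref{dual}, the squared dual norm of each remaining term of $r$ is at most
\[
Ce^2\ell^2\int\frac{|p|^6}{p^2+\sigma}|\phi(p)|^2dp\le C\delta^2.
\]
So $\|r\|_-\le C\delta$. Using parity and the same pointwise bounds, $(\Phi_0,r)=\Ow(e^2\gamma^5)$, $(\Phi_2,r)=(\Phi_2,(p^2+V-\eat)\Phi_2)=\Ow(\delta^2)$, and
\[
(\Phi_1,r)=(\Phi_1,(p^2+V-\eat)\Phi_1)-\int_{|p|\le\rho_+}(\zeta,D\zeta)|\phi|^2dp.
\]
Removing the two restrictions on $|p|$ costs $\Ow(\delta^2)$. Since $p^2+V-\eat=h+(1-\mu)p^2$, \eqref{RS} yields
\[
(\Phi,r)=\beta\,(p\phi,h\,p\phi)+\alpha\|p^2\phi\|^2+\Ow(\delta^2).
\]

Write $\Phi=a\Psi+\Phi^\perp$ with $\Phi^\perp\perp\Psi$, choosing the phase so that $a\ge0$. By \eqref{hgap}, $c\|\Phi^\perp\|_+^2\le(\Phi^\perp,r)$, so $\|\Phi^\perp\|_+\le C\delta$. Therefore $a^2=1+\Ow(\ell^2\gamma^2)$ and $(\Phi,r)=a^2(\eh-\eat)+\Ow(\delta^2)$. With \eqref{mom} this proves \eqref{eh}. As $\|\Phi_2\|_+\le C\ell\gamma^2$, we also obtain
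\begin{equation}\label{close}
\|\Psi-\J\phi\|_+\le C\ell\gamma^2,\qquad \J f:=f(p)\big(\Theta+\one_{|p|\le1}\,p\xi\big).
\end{equation}

{\bf Response}: Put $u_j=2\mu(h+\omega)^{-1}p_j\phi$ and $\Gamma_j=\one_{|p|\le1}\phi\,\xi_j$. Since $p_j\phi\perp\phi$, we have $\|(p^2+\gamma^2)u_j\|\le C\gamma$. The norms $\|\J u_j\|_+$, $\|\Gamma_j\|_+$, and $\|v_j\Psi\|_-$ are bounded. With $\Ow_-$ denoting errors in the dual norm,
\begin{equation}\label{two}
\begin{split}
D(p)\J u_j&=\mu p^2u_j\Theta+\Ow_-(\ell\gamma),\\
v_j\Psi&=2\mu p_j\phi\,\Theta-D(p)\Gamma_j+\Ow_-(\ell\gamma).
\end{split}
\end{equation}
Indeed, on $|p|\le1$ the first line follows from \eqref{id} and \eqref{RS}. In the second line, \eqref{close} and \eqref{dual} allow us to replace $\Psi$ by $\J\phi$. On $|p|\le1$ we then use the derivative of \eqref{id},
\[
v_j(\Theta+p\xi)+D(p)\xi_j=2\mu p_j\Theta+\partial_j(p^2\,p\xi)-D\partial_j\zeta,
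\]
where $\|D^{1/2}\partial_j\zeta\|\le C\ell|p|$ by polarization. On $|p|>1$ the errors are at most $C\|p^2u_j\|$ and $C\|p\phi\|$, by \eqref{dual}.

The vector $\J u_j-\Gamma_j-u_j\Theta$ has norm $\Ow(\ell)$ and is pointwise orthogonal to $\Theta$. By \eqref{dual} and \eqref{perp}, $V-\eh+\omega$ maps it to $\Ow_-(\ell\sqrt\sigma)$. Together with \eqref{eh} and \eqref{two} this gives
\[
(S+\omega)(\J u_j-\Gamma_j)=v_j\Psi+\Ow_-(\ell\sqrt\sigma).
\]
These vectors are odd under $(x,k)\to(-x,-k)$ while $\Psi$ is even, so \eqref{hgap} applies. Hence the left side of \eqref{resp} equals $\sum_j(\J u_j-\Gamma_j,v_j\Psi)+\Ow(\ell\sqrt\sigma)$. By \eqref{two} the $j$th summand is $2\mu(u_j,p_j\phi)+(\Gamma_j,D(p)\Gamma_j)+\Ow(\ell\gamma)$. Finally $(\Gamma_j,D(p)\Gamma_j)=1-\mu+\Ow(\ell^2\gamma^2)$ by \eqref{RS}.
\end{proof}

\subsection{Soft bosons}

\begin{lem}\label{soft}
Let $I=[\tau,\sigma)$ in \eqref{LW}. For small $s$, the function $g\mapsto\is(L+W(g))$ extends from real $g$ to an even holomorphic function on $|g|\le s^{-3/5}$, bounded by $\sigma$.
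\end{lem}

\begin{proof}
Let $\tau_j=\sigma s^{2j/5}$, and let $L_j,W_j$ belong to the modes $\max(\tau,\tau_j)\le|k|<\sigma$. We show by induction that $L_j+W_j(g)$ has an algebraically simple eigenvalue $z_j(g)$, even and holomorphic, with $|z_j-z_{j-1}|\le\tau_j$, such that
\begin{equation}\label{ind}
\big\|\Lambda_z^{1/2}(L_j+W_j-z_j-z)^{-1}\Lambda_z^{1/2}\big\|\le C_j\Big(1+\frac\sigma{|z|}\Big)
\end{equation}
for $z\neq0$ with $\operatorname{Re}z\le\tau_{j+1}$. Here $\Lambda_z=L_j+\sigma+|z|$. For real $g$, \eqref{ind} shows that $z_j$ is the bottom of the spectrum. The number of steps depends only on $N$, so this proves the lemma. For $j=0$ the claim holds with $z_0=0$, because the gap of $S$ is at least $c\gamma^2\ge2\tau_1$.

Let $t=\tau_{j+1}$, let $\Hf'$ be the energy of the next shell, and put $W'=W_{j+1}-W_j$. Fix the momenta of the bosons in this shell, with sum $K$ and total energy $\lambda\in\{0\}\cup[t,\infty)$. Conjugation by $\exp(iKx)$ then turns $L_{j+1}$ into $L_j+\lambda$ and $L_{j+1}+W_j$ into $L_j+W_j+\lambda$. On
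\[
\Sigma=\{z:\operatorname{Re}z\le t/2,\ |z|\ge t/4\}
\]
we have $|z-\lambda|\ge c(|z|+\lambda)$. So \eqref{ind} implies, for $z\in\Sigma$,
\begin{gather*}
\big\|Y_z^{1/2}(L_{j+1}+W_j-z_j-z)^{-1}Y_z^{1/2}\big\|\le C,\\
Y_z:=(L_{j+1}+\sigma+|z|)\frac{\Hf'+|z|}{\Hf'+|z|+\sigma}.
\end{gather*}
Since $L_{j+1}+\sigma\le C(\sigma/t)Y_z$, Lemma \ref{softbd} gives
\[
\|Y_z^{-1/2}W'Y_z^{-1/2}\|\le C|g|(\tau_j\sigma/t)^{1/2}\le Cs^{1/10}.
\]
By the Neumann series the resolvent bound on $\Sigma$ survives while $W'$ is switched on. The Riesz projection for the circle $|z|=t/2$ thus keeps rank one. It defines $z_{j+1}=z_j+z'$, with $|z'|<t/4$.

For $z\in\Sigma$ with $|z|\ge t/2$, the distance $|z-z'|$ is comparable to $|z|$, and the bound just obtained implies \eqref{ind} for $j+1$. Inside the circle apply the maximum principle to
\[
(z-z')(L_{j+1}+\sigma)^{1/2}(L_{j+1}+W_{j+1}-z_j-z)^{-1}(L_{j+1}+\sigma)^{1/2},
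\]
which is holomorphic there and bounded by $C\sigma$ on the circle. As $\tau_{j+2}\le t/4$, this covers the required half plane.
\end{proof}

Let $z^{(n)}$ be the Taylor coefficients of the function in Lemma \ref{soft}. From \eqref{IR}, with $\tau$ in place of $\sigma$, we get for every fixed $m$
\begin{equation}\label{taylor}
E^\gamma=E_\sigma(0)+\eh+\sum_{n=1}^{m-1}z^{(2n)}e^{2n}+\Ow\big(\sigma e^{2m}s^{6m/5}+e^2\tau^2\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Take $N=1$ and $m=2$. The error in \eqref{taylor} is $\Ow(e^2s^{21/5})$, and
\[
z^{(2)}=-\int_{\tau\le|k|<\sigma}\big(\vp(k)v\Psi,(S(k)+|k|)^{-1}\vp(k)v\Psi\big)dk.
\]
By \eqref{vel}, $\pm(S(k)-S)\le C|k|^{1/2}(S+|k|)$. The right side of \eqref{resp} is bounded. Therefore
\begin{align*}
z^{(2)}&=-\frac1{12\pi^2}\int_0^\sigma\omega\,(v\Psi,(S+\omega)^{-1}v\Psi)\,d\omega+\Ow(\sigma^{5/2})\\
&=-\frac{(1-\mu)\sigma^2}{8\pi^2}-\frac{\sigma\gamma^2}{12\pi^2}+\frac{\big(p\phi,h\log(1+\sigma/h)\,p\phi\big)}{12\pi^2M_\sigma^2}+\Ow(\ell\sigma^{5/2}).
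\end{align*}
Write $\log(1+\sigma/h)=\log(\sigma/h)+\log(1+h/\sigma)$. Since $p\phi$ belongs to the Sobolev space $H^{5/4}$, the second summand contributes at most $C\sigma^{-1/4}\|h^{5/8}p\phi\|^2\le Cs^{4+1/20}$. The first contributes
\[
\frac{M_\sigma\gamma^4}{6\pi^2}\Big(\log\frac{2\sigma}{M_\sigma\gamma^2}-\log k_0\Big).
\]
Adding \eqref{eh} and using $M_\sigma-M=\Ow(e^2\sigma)$, we arrive at \eqref{loc} with
\[
a_0=E_\sigma(0)-\frac{e^2(1-\mu)\sigma^2}{8\pi^2},\qquad a_2=-\frac{M_\sigma}2-\frac{e^2\sigma}{12\pi^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{lamb}}\label{pl}

Compare \eqref{loc} for $s$ and for $s'\in[s/2,s]$ on the common interval $s\le\gamma\le2s$. The logarithms cancel. Since $1,t^2,t^4$ are linearly independent on $[1,2]$, the differences between the two values of $a_0$, $a_2$, and $b_\sigma$ are, respectively,
\[
\Ow(e^2s^{4+1/20}),\qquad\Ow(e^2s^{2+1/20}),\qquad\Ow(s^{1/20}).
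\]
Summing over dyadic scales, we see that $b_\sigma$ has a bounded limit $b(e)$, and that the same three bounds hold for $a_0-E(0)$, $a_2+M/2$, and $b_\sigma-b(e)$. Now \eqref{loc} with $s=\gamma$ is \eqref{main}.

Both $b_\sigma$ and $(1-\mu_\sigma)/e^2$ converge uniformly in $e$ as $\sigma\to0$. So we may let $e\to0$ first. At fixed $\sigma$, ordinary perturbation theory gives, for small $p$,
\begin{align*}
\E(p)&=p^2-4e^2\int_{|k|\ge\sigma}\frac{(p\vp(k))^2}{|k|+k^2-2pk}\,dk+\Ow(e^4),\\
\xi_j&=2e\,a^*\Big(\frac{\vp_j}{|k|+k^2}\Big)\Omega+\Ow(e^2).
\end{align*}
Hence $(1-\mu_\sigma)/e^2$, $\beta_\sigma/e^2$, and $\alpha_\sigma/e^2$ tend to
\[
\frac1{3\pi^2}\int_\sigma^\infty\!\frac{d\omega}{(1+\omega)^3},\qquad
\frac1{3\pi^2}\int_\sigma^\infty\!\frac{d\omega}{\omega(1+\omega)^4},\qquad
-\frac4{5\pi^2}\int_\sigma^\infty\!\frac{d\omega}{(1+\omega)^5}.
\]
Up to $\Ow(\sigma)$ the three integrals equal $\frac12$, $\log\frac1\sigma-\frac{11}6$, and $\frac14$. This gives the expansion of $M$ and, by \eqref{b}, $b(e)\to\frac{11}6+\frac34=\frac{31}{12}$. \qed

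\section{Proof of Theorem \ref{all}}\label{pa}

We keep the notation of Section \ref{gse}, now with $N$ large. A quantity is called \emph{tempered} if it is $\Ow(s^{-C})$ with $C$ depending only on $N$. Resolvents and projections are measured as maps from $\|\cdot\|_-$ to $\|\cdot\|_+$, and $v,V,U$ as maps in the opposite direction. Each order of truncation below is chosen after the preceding ones and depends only on $N$.

\subsection{Reduction to finitely many integrals}\label{red}

Choose $m$ so that the error in \eqref{taylor} is $\Ow(s^N)$. The $z^{(n)}$ are the Rayleigh-Schr\"odinger coefficients of the isolated eigenvalue $0$ of $L$. By Wick's theorem they are finite sums of products of integrals
\begin{equation}\label{wick}
\int_{\tau\le|k_i|<\sigma}\pi(k)\,(\Psi,O_1\cdots O_r\Psi)\prod_i\vp_{a_i}(k_i)\vp_{b_i}(k_i)\,dk_i.
\end{equation}
Here $\pi$ is a polynomial. Each $O$ is a component of $v$, the reduced resolvent of $S$, or $(S(K)+\lambda)^{-1}$, where $K=\sum k_i$ and $\lambda=\sum|k_i|$ are sums over a nonempty subset of the bosons. No two factors $v$ are adjacent. All factors are tempered, since $\lambda\ge\tau$.

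By \eqref{vel}, $\pm(Kv-K^2)\le C\sqrt\sigma(S+\lambda)$. At the cost of $\Ow(s^N)$ we may thus replace $(S(K)+\lambda)^{-1}$ by a finite Neumann series around $(S+\lambda)^{-1}$. This leaves integrals \eqref{wick} with $K=0$ in all resolvents.

Next replace $G$ by $\Gr+wU$. By Lemma \ref{ref}, the eigenvalue $\eh(w)$, its projection, the reduced resolvent, and $(\Gr+wU-\eh(w)+\lambda)^{-1}$ for $\lambda\ge\tau$ are holomorphic and tempered on $|w|\le cs^{-1/20}$. At $w=1$ we may therefore replace $\eh$ and the integrals by Taylor polynomials in $w$, again at the cost of $\Ow(s^N)$. Insert \eqref{U} and
\begin{gather*}
(\Gr-\er+\lambda)^{-1}=J(\hr-\er+\lambda)^{-1}J^*+B(\lambda-\er),\\
B(z):=(1-JJ^*)(D(p)+z)^{-1},
\end{gather*}
and the same formula for the reduced resolvents at $\lambda=0$. We obtain
\begin{equation}\label{F}
E^\gamma=E_\sigma(0)+\er+F(e,\gamma)+\Ow(s^N).
\end{equation}
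The term $\er$ is a multiple of $\gamma^2$. The function $F$ is a polynomial in $e$ and in finitely many integrals \eqref{wick}, in which $\Psi$ is now replaced by $J\fr$ and each $O$ is one of
\[
v_j,\qquad V,\qquad B(\lambda-\er),\qquad JrJ^*.
\]
The scalar operator $r$ is $\E(p)$, $\hr$, $(\hr-\er+\lambda)^{-1}$, the reduced resolvent of $\hr$, or the projection onto $\fr$. In $B$ we allow $\lambda=0$. No two of the factors $v_j,V$ are adjacent.

\subsection{Separation of scales}

Fix a radial $\vartheta\in C_c^\infty(|q|<1)$ with $\vartheta=1$ for $|q|\le1/2$, and let $\dot\vartheta(q)=-q\nabla\vartheta(q)$. Decompose the Fourier transform $\hat V(q)$ of every $V$ by
\[
1=\vartheta(q/\rho_-)+\int_{\rho_-}^{\rho_+}\dot\vartheta(q/\rho)\frac{d\rho}\rho+\big(1-\vartheta(q/\rho_+)\big),
\]
and every $B$ by
\[
B(z)=\int_{\rho_-}^{\rho_+}\one_{|p|>\rho_-}\dot\vartheta(p/\rho)\frac{Q(p)}{\E(p)+z}\frac{d\rho}\rho+\frac{1-\vartheta(p/\rho_+)Q(p)}{D(p)+z}.
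\]
Split every boson integral into the range $|k|<\rho_-^2$, the spheres $|k|=\rho^2$ with $\rho_-<\rho<\rho_+$, and the range $|k|>\rho_+^2$. In this way each piece carries a \emph{scale}, namely $\rho_-$, $\rho$, or $\rho_+$. The factors $JrJ^*$ and $J\fr$ are given the scale $\rho_-$.

Order the variable scales and perform all other integrations. Then $F$ becomes a finite sum of terms
\begin{equation}\label{sector}
\int_{\rho_-=\rho_0<\rho_1<\dots<\rho_n<\rho_{n+1}=\rho_+}f(\rho_0,\dots,\rho_n)\prod_{i=1}^n\frac{d\rho_i}{\rho_i},
\end{equation}
with $n\ge0$. At fixed $s$ the function $f$ depends on $\gamma$ only through $\rho_0=s^{-1/20}\gamma$.

\begin{lem}\label{sep}
Let $\kappa>0$ and $0\le i\le n$, and suppose that $\rho_i/\rho_{i+1}\le s^\kappa$. On the interval $s\le t\gamma\le4s$ the function
\[
f_t=f(t\rho_0,\dots,t\rho_i,\rho_{i+1},\dots,\rho_n)
\]
differs by $\Ow(s^{N+1})$ from a linear combination of the powers $t^j$, $j\in\mathbb Z$, $|j|\le d$. Here $d$ depends only on $N$ and $\kappa$.
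\end{lem}

\begin{proof}
Put $\rho=\rho_i$ and $\rho'=\rho_{i+1}$. Call a piece low if its scale is among $\rho_0,\dots,\rho_i$, and high otherwise. Call a scalar or operator valued function of $t$ \emph{regular} if it has the form $t^aX(t)$ with a fixed integer $a$ and
\[
\|X^{(m)}(t)\|\le C_ms^{-C}(\rho/\rho')^m\qquad(m\ge0),
\]
where $C$ is independent of $m$. Products of regular functions are regular. By Taylor's formula it suffices to show that $f_t$ is regular.

{\bf Bosons}: For each low boson substitute $k\to t^2k$. Its domain of integration becomes independent of $t$, because $\tau=s^N\gamma^2$ scales with $t^2$ as well. The Jacobians, the factors $\vp$, and the polynomial $\pi$ are regular. Each $\lambda$ becomes $\lambda'+t^2\lambda''$, where $\lambda''\le C\rho^2$ and $\lambda'$ is either $0$ or at least $\rho'^2$. Also $\er$ becomes $t^2\er$, with $|\er|\le C\rho^2$.

{\bf Low propagators}: Extend $J$, by the same formula, to functions supported in $|p|\le t\rho$. Then the low pieces of $B$ also have the form $JrJ^*$. Cutting at all such factors, we write each matrix element as
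\[
(\fr,X_1r_1X_2\cdots X_l\fr),\qquad X=J^*(\text{string})J.
\]
A string consists of factors $v_j$, high pieces of $B$, and pieces of $V$. Conjugate all these scalar operators with the unitary dilation $p\to tp$. They then act on the fixed space $L^2(|p|\le\rho)$. The vector $\fr$ and the low cutoff functions no longer depend on $t$, and $\hr$ becomes $t^2\hr$, with $\|\hr\|\le C\rho^2$.

By Theorem \ref{shell}, $t^{-2}\E(tp)$ is comparable to $p^2$, and its $m$th derivative in $t$ is bounded by $C_mp^2(\rho/\rho_+)^m$. It follows that each $r$ is regular. For a resolvent with $\lambda'=0$ one extracts the factor $t^{-2}$. For one with $\lambda'\ne0$, the denominator is at least $\rho'^2$ and its $t$-dependent part is $\Ow(\rho^2)$.

{\bf Strings}: Write each low piece of $V$ as an absolutely convergent integral over $\exp(iqx)$, and substitute $q\to tq$. This produces a factor $t^2$ and a measure on $|q|\le\rho$ which is independent of $t$. Move the translations $\exp(itqx)$ to the right end of the string. They commute with the high pieces of $V$, and they shift the argument $p$ of the other factors by sums of the $tq$.

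Consider a high piece of $B(z)$, $z\ge0$. Its indicator function, if it has one, equals $1$ on its support. The piece is smooth and tempered, and each derivative costs a factor $C/\rho'$ in $p$ and $C/\rho'^2$ in $z$. For the pieces of variable scale this follows from Theorem \ref{shell}(i) and $\E(p)\ge cp^2$. For the piece of scale $\rho_+$ it follows from the same facts on $|p|\le2\rho_+$. On $|p|\ge\rho_+$ it follows from the resolvent identity, since there $D(p)\ge c\rho_+^2$ and $\pm v_j\le CD(p)/\rho_+$. Momentum derivatives likewise cost $C/\rho'$ for $\Theta_p$, for $v_j$, and for the high pieces of $\hat V$ in the norm of $L^2\cap L^\infty$. All $t$-dependent momenta are $\Ow(\rho)$ and all $t$-dependent energies are $\Ow(\rho^2)$. Hence each $t$-derivative of any of these objects gains $\rho/\rho'$.

If the string contains no high piece of $V$, then at fixed $q$ the operator $X$ is multiplication by a regular function, composed with a translation independent of $t$. Otherwise $X$ has an integral kernel. The dilation then contributes $t^3$, and each high piece of $V$ contributes $t$ through $\gamma$. With exactly one high piece, the kernel is a product of the smooth functions just discussed. With two or more, it is the matrix element of the operator between the first and the last of them, taken in two vectors of the form
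\[
p'\mapsto\hat V_{\mathrm{high}}(p'-tp'')\,\theta(t),\qquad|p''|\le C\rho,
\]
where $\theta(t)$ is a regular vector in Fock space. These vectors are regular in $L^2(dp')$. The operator between them begins and ends with a high piece of $B$. By Newton's theorem every piece of $V$ is bounded pointwise by $C\gamma/|x|$, so this operator is bounded and regular. Thus $X$ is regular in every case, and so is $f_t$.
\end{proof}

\subsection{The expansion in $\gamma$}

Let $u(y)$ be $E^\gamma$ at $\gamma=\exp(-y)$. Choose an integer $q$ larger than every $n$ in \eqref{sector}, and take $d\ge2$ from Lemma \ref{sep} with $\kappa=1/40q$. Call a finite signed measure $\nu$ on $[0,1/q]$ \emph{admissible} if $\int\exp(jy)\,\nu(dy)=0$ for all integers $|j|\le d$. We claim that, for any fixed admissible $\nu_1,\dots,\nu_q$,
\begin{equation}\label{diff}
\nu_1*\dots*\nu_q*u(y)=\Ow(\exp(-Ny))\qquad(y\to\infty).
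\end{equation}

Put $s=\exp(-y)$. Only values $\gamma\in[s,4s]$ enter, so \eqref{F} applies. Its first two terms are annihilated. In \eqref{sector} use the variables $y_i=\log(\rho_{i+1}/\rho_i)$, $0\le i\le n$, and set $f=0$ if one of them is negative. The term becomes the integral of $f$ over the hyperplane
\[
y_0+\dots+y_n=Y,\qquad Y=\log(\rho_+/\rho_-)\ge\tfrac1{20}\log(1/s)-C.
\]
At fixed $s$, $Y$ differs from $\log(1/\gamma)$ by a constant. By Fubini's theorem, convolving this integral in $Y$ with $\nu_1*\dots*\nu_{n+1}$ amounts to convolving $f$ with $\nu_{i+1}$ in the variable $y_i$, for every $i$.

At each point of the hyperplane some $y_i$ is at least $Y/(n+1)$. Lowering this $y_i$ by $y'\in[0,1]$ multiplies $\rho_0,\dots,\rho_i$ by $t=\exp(y')$ and leaves the other scales fixed. By Lemma \ref{sep} and admissibility, the convolved integrand is therefore $\Ow(s^{N+1})$ everywhere. Its support has volume $\Ow(\log^n(1/s))$. The remaining convolutions preserve the resulting bound, and \eqref{diff} follows.

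Now choose $\chi\in C_c^\infty(0,q^{-2})$ with $\int\exp(jy)\chi(y)dy=1$ for $|j|\le d$, which is possible by linear independence. Let $P(z)=\prod_{|j|\le d}(z+j)$. Both $\nu=\delta_0-\chi^{*q}$ and $P(\partial)\chi$ are admissible. Put $\tilde u=u-\nu^{*q}*u$. By the binomial formula $\tilde u=\nu'*\chi^{*q}*u$ with a compactly supported measure $\nu'$. Hence $\tilde u$ is smooth, and \eqref{diff} gives
\begin{gather*}
u-\tilde u=\Ow(\exp(-Ny)),\\
P(\partial)^q\tilde u=\nu'*(P(\partial)\chi)^{*q}*u=\Ow(\exp(-Ny)).
\end{gather*}
Solve this differential equation one factor $\partial+j$ at a time, integrating from infinity if $j<N$ and from a fixed point otherwise. The result is
\[
u(y)=\sum_{-d\le j<N}\ \sum_{l<q}u_{jl}\,y^l\exp(-jy)+\Ow\big(\exp(-(N-\tfrac12)y)\big),
\]
with coefficients and error bounded uniformly in $|e|\le e_1$. Asymptotic coefficients are unique, so they do not depend on $N$. By Theorem \ref{lamb} the only term with $j<2$ is $E(0)$. Since $N$ is arbitrary, \eqref{exp} follows.

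\subsection{The dependence on $e$}

Let $e^2\le s$. By Lemma \ref{ref} we may carry out Subsection \ref{red} with $\mu$ replaced by $1$ in $\hr$. Then $\hr$, $\fr$, and $\er$ do not depend on $e$.

By \eqref{AA}, for complex $|e|\le1$ the interaction in $T_\sigma(p)$ is bounded as a form by
\[
C\big(|e|+|e|^2\sigma^{-1/2}\big)\big((p-\Pf)^2+\Hf+\sigma\big).
\]
The operator $(p-\Pf)^2+\Hf$ equals $p^2$ on the vacuum and is at least $\sigma$ on its complement. Let $|e|\le c\sigma^{1/4}$ with $c$ small. Then $E_\sigma(0)$, $\E(p)$, and $Q(p)$ are holomorphic in $e$ and in $|p|\le2\rho_+$, and the Schwarz lemma in $p$ gives $|\E(p)-p^2|\le|p|^2/2$. For real $|p|\ge\rho_+$ and $z\ge0$, the resolvent $(D(p)+z)^{-1}$ is given by its Neumann series around $e=0$. Thus $B(\lambda-\er)$ is holomorphic and tempered. So is $JrJ^*$, since
\[
\Theta_p(\Theta_{p'},\cdot\,)=\frac{Q(p)Q(0)Q(p')}{\big(\operatorname{tr}Q(p)Q(0)\,\operatorname{tr}Q(p')Q(0)\big)^{1/2}}.
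\]
Consequently $E_\sigma(0)+F(e,\gamma)$ is holomorphic and tempered on $|e|\le cs^{9/20}$.

On the much smaller set $e^2\le s$ we can truncate its Taylor series. By \eqref{F} and evenness, for each $\gamma\in[s,4s]$ the energy $E^\gamma$ is within $\Ow(s^N)$ of a polynomial in $e^2$ whose degree depends only on $N$. Evaluate \eqref{exp} at finitely many fixed multiples of $s$ and solve for the coefficients, counting $E(0)$ as one of them. This gives polynomials $P_s$ of bounded degree with
\[
|c_{jl}(e)-P_s(e^2)|\le Cs^m\quad\text{for }0\le e^2\le s,\qquad m=N-j-1.
\]
The coefficient of $e^{2n}$ in $P_s-P_{s/2}$ is then $\Ow(s^{m-n})$. Sum over dyadic $s$. For $n<m$ the coefficient in $P_s$ converges at this rate, and for $n\ge m$ it is $\Ow(s^{m-n}\log(1/s))$. Taking $s$ comparable to $e^2$, we obtain a power series for $c_{jl}$ with constant term $c_{jl}(0)$ and remainder $\Ow(e^{2m}\log(1/|e|))$, where $m$ is arbitrary. At $e=0$ one has $\ebin=\gamma^2/4$, so $c_{jl}(0)=0$ for $j\ge3$. This proves Theorem \ref{all}. \qed

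\begin{proof}[Proof of the Corollary]
Insert $\gamma=Ze^2/4\pi$ and the series of the $c_{jl}$ into \eqref{exp}. The terms with $j\ge5$ are $\Ow(e^{12}\log^{l_5}(1/e))$. Those with $j\le4$ are given by \eqref{main}. As $c_{20}$ and $c_{40}$ have power series in $e^2$, we have $2M=1+\Ow(e^2)$ and $b(e)=31/12+\Ow(e^2)$. This gives \eqref{fixed}.
\end{proof}

\appendix

\section{Spectral estimates needed for Theorem \ref{shell}}\label{appA}

For a radial function $0\le\chi\le1$, let $T^\chi$ denote \eqref{T} with $\vp$ replaced by $\chi\vp$. The positivity arguments in the next lemma go back to Gross \cite{G} and Fr\"ohlich \cite{F}. Concavity in $p^2$ was found by Polzer \cite{Po} and extended by Desio and Seiringer \cite{DS}.

\begin{lem}\label{pos}
\begin{enumerate}
\item[(i)] $T^\chi_\sigma(p)\ge\is T^\chi_\sigma(0)$ for all $\sigma\ge0$.
\item[(ii)] The kernel of $T(0)-E(0)$ has dimension at most one.
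\item[(iii)] $E(p)-E(0)\ge c\min(p^2,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda(k)=(2\pi)^{-3/2}(2|k|)^{-1/2}\chi(k)$ and
\[
\tilde T(p)=(p-\Pf)^2+\Hf-e\big(a(\lambda)+a^*(\lambda)\big).
\]
Suppose first that $\chi$ has compact support away from $0$. By \eqref{square}, the Weyl transformation $a(k)\to a(k)+e\lambda(k)/(|k|+k^2)$ maps $\tilde T(p)$ to $T^\chi(p)$ plus a constant independent of $p$.

(i) Represent Fock space as $L^2$ of a Gaussian measure, with $\Omega=1$, so that $a(\lambda)+a^*(\lambda)$ is a multiplication operator. Then $\exp(-t\Hf)$, $\exp(iy\Pf)$, the Weyl operator, and its inverse preserve positivity. By Gaussian integration over $y$,
\[
|\exp(-t(p-\Pf)^2)\psi|\le\exp(-t\Pf^2)|\psi|.
\]
Trotter's formula gives $|\exp(-tT^\chi_\sigma(p))\psi|\le\exp(-tT^\chi_\sigma(0))|\psi|$. By Lemma \ref{form} this extends to all $\chi$, and (i) follows.

(ii) Otherwise there is a real ground state $u$ which changes sign. The semigroup preserves positivity, so the positive part of $u$ is a ground state too. Hence the indicator function $\one_{u>0}$ commutes with the semigroup and preserves the form domain of $T(0)$. Applying it to $\Omega$, we see that $\one_{u>0}$ lies in the form domain of $\Hf$. Annihilation operators are directional derivatives, and the derivatives of a weakly differentiable indicator function vanish. Thus $\Hf^{1/2}\one_{u>0}=0$. So $\one_{u>0}$ is constant, a contradiction.

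(iii) By evenness and continuity we may assume $e>0$. Take $\chi=\exp(-\epsilon|k|)$. By approximation, $\is\tilde T(p)$ and $\is T^\chi(p)$ still differ by a constant. With a Brownian motion $X$, the Feynman-Kac formula expresses $(\Omega,\exp(-t\tilde T(p))\Omega)$ as
\[
\mathbb E\exp\Big(ipX_t+\frac{e^2}{8\pi^2}\int_0^t\!\!\int_0^t\frac{dr\,dr'}{(X_r-X_{r'})^2+(|r-r'|+2\epsilon)^2}\Big).
\]
Expand in $e^2$ and write each fraction as $\int_0^\infty\exp(-w\cdot\text{denominator})\,dw$. The Gaussian integrals produce a positive superposition of functions $\exp(-ap^2)$, $a\ge0$. So the expression is log-convex in $p^2$.

Since $e\lambda>0$ everywhere, the Dyson series shows that $\exp(-t\tilde T(p))$ improves positivity for the cone of nonnegative Fock wave functions. Vectors dominated by a multiple of $\exp(-\tilde T(p))\Omega$ are therefore dense, and
\[
\is\tilde T(p)=-\lim_{t\to\infty}t^{-1}\log(\Omega,\exp(-t\tilde T(p))\Omega).
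\]
This is concave in $p^2$. Letting $\epsilon\to0$, so is $E(p)$. By Lemma \ref{form}, $E(p)\ge c|p|-C$, while $E(0)\le0$. Thus $E(p)-E(0)\ge1$ for $|p|\ge C$, and concavity gives the claim.
\end{proof}

The proof of the next lemma is a compactness argument of the type used in \cite{GLL}.

\begin{lem}\label{gap}
For small $\sigma$, uniformly in $|e|\le e_1$, the spectral projection of $T_\sigma(0)-E_\sigma(0)$ for $[0,\sigma/4)$ has rank one.
\end{lem}

\begin{proof}
Suppose this fails along $\sigma_n\to0$, $e_n\to e$. Cut off the coupling at a finite $\Lambda_n\ge n$, and let $D_n(p)$ be the resulting operator minus its infimum at $p=0$. Write $D_n=D_n(0)$. By Lemma \ref{form} we can take $\Lambda_n$ so large that the spectral projection $P_n$ of $D_n$ for $[0,\sigma_n/2]$ has rank at least two.

For $\sigma_n\le|k|\le\Lambda_n$ put $R_k=(D_n(-k)+|k|)^{-1}$. By Lemma \ref{pos}, $\|R_k\|\le1/|k|$. The pull-through formula is
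\[
a(k)D_n=R_k^{-1}a(k)+2e_n\vp(k)\Pi.
\]
Since $\|D_nP_n\|\le\sigma_n/2$, it can be iterated to give
\begin{equation}\label{pull}
a(k)P_n=-2e_n\sum_{m\ge0}R_k^{m+1}\vp(k)\Pi\,D_n^mP_n.
\end{equation}
For $|k|>\Lambda_n$ the same argument gives $a(k)P_n=0$.

We claim that $\|R_k\Pi_jP_n\|\le C|k|^{-1/2}$. For $|k|\le1$ this follows from \eqref{vel}, which gives $D_n+|k|\le3R_k^{-1}$ and $\pm2\Pi_j\le|k|^{-1/2}(D_n+|k|)$. For $|k|\ge1$ it follows because $\Pf P_n$, $AP_n$, and $AR_k^{1/2}$ are uniformly bounded, by Lemma \ref{form}. Hence
\[
\|a(k)P_n\|\le C|k|^{-1/2}|\vp(k)|,
\]
and the right side is square integrable. By \eqref{pull}, Lemma \ref{form}, and the resolvent identity, the maps $k\mapsto a(k)P_n$ are also equicontinuous on each compact subset of $\R^3\setminus\{0\}$, for large $n$.

Let $\psi_n$ be unit vectors in the range of $P_n$, regarded as elements of $\F$. Their expected boson numbers are bounded. Given $\epsilon>0$, there is a finite rank projection $\pi$ onto step functions such that, for large $n$,
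\[
(\psi_n,d\Gamma(1-\pi)\psi_n)=\|(1-\pi)a(\cdot)\psi_n\|^2_{L^2(dk;\F)}\le\epsilon.
\]
These two bounds place the $\psi_n$ arbitrarily close to finite dimensional subspaces, so the sequence is precompact. By Lemma \ref{pos}(i), uncoupled modes below $\sigma_n$ do not lower the infimum. Lemma \ref{form} thus shows that $\psi_n$ is a minimizing sequence for $T(0)$. Its limit points are ground states, by lower semicontinuity. Two mutually orthogonal sequences $\psi_n$ yield two orthogonal ground states, contrary to Lemma \ref{pos}(ii).
\end{proof}

\section{Operator inequalities}\label{appB}

Let $\|f\|_*=\||k|^{-1/2}f\|+\||k|^{-1/4}f\|$, which is finite for $f=\vp$. We use the standard bounds
\begin{equation}\label{AA}
\begin{split}
\|a(f)\psi\|&\le\||k|^{-1/2}f\|\,\|\Hf^{1/2}\psi\|,\\
|(\psi',a(f)a(g)\psi)|&\le C\|f\|_*\|g\|_*\|(\Hf+1)^{1/2}\psi'\|\,\|\Hf^{1/2}\psi\|.
\end{split}
\end{equation}
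The second is obtained, as in \cite[Appendices A and C]{HHS}, by expanding $\|\Hf^{-1/2}a^*(f)a^*(g)\psi'\|^2$. By Schwarz' inequality the fully contracted terms are at most $C\|f\|_*^2\|g\|_*^2\|\psi'\|^2$, and the others are at most $C\|f\|_*^2\|g\|_*^2\|\Hf^{1/2}\psi'\|^2$.

\begin{lem}\label{form}
Let $\mathcal N=(p-\Pf)^2+\Hf+1$. Uniformly in $p,\chi,\sigma$ and $|e|\le e_1$,
\[
c\,\mathcal N-C\le T_\sigma^\chi(p)\le C\mathcal N.
\]
Changing $(e,\chi)$ to $(e',\chi')$ changes the form by at most $C\|(e\chi-e'\chi')\vp\|_*\,\mathcal N$. In particular, convergence of $e\chi\vp$ in $\|\cdot\|_*$ implies norm resolvent convergence.
\end{lem}

\begin{proof}
The upper bound and the bound on differences follow from \eqref{AA}. If $\chi$ is supported in $|k|\le\Lambda$, normal ordering gives
\begin{equation}\label{square}
T^\chi(p)=(p-\Pi)^2+\Hf-e\big(a(\chi k\vp)+a^*(\chi k\vp)\big)-e^2\|\chi\vp\|^2,
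\end{equation}
with $\Pi$ formed from $\chi\vp$. This is at least $(p-\Pi)^2+\Hf/2-C_\Lambda$. Also $(p-\Pf)^2\le2(p-\Pi)^2+C\Hf+C_\Lambda$, with $C$ independent of $\Lambda$. Hence $T^\chi(p)\ge c\,\mathcal N-C_\Lambda$ with $c$ independent of $\Lambda$. For general $\chi$, fix $\Lambda$ so large that the coupling to $|k|>\Lambda$ changes the form by at most $c\,\mathcal N/2$.
\end{proof}

\begin{lem}\label{softbd}
In the setting of \eqref{LW} let $\sigma'\le\sigma\le1$ and $I'\subset I\cap(0,\sigma']$. Let $\Hf'$ be the energy of the modes in $I'$, and let $W'$ be the sum of those terms of $W(g)$ which create or annihilate such a mode. For $|g|\le\sigma^{-1/2}$,
\[
|(\psi,W'\psi)|\le C|g|\sqrt{\sigma'}\,\|(L+\sigma)^{1/2}\psi\|\,\Big\|\Big(\frac{(L+\sigma)\Hf'}{\Hf'+\sigma}\Big)^{1/2}\psi\Big\|.
\]
For $I'=I$ the last norm is at most $\|L^{1/2}\psi\|$.
\end{lem}

\begin{proof}
Let $A'$ be the part of $A$ belonging to $I'$, and note that $\int_{|k|\le\sigma'}|\vp|^2|k|^{-1}dk\le C\sigma'$. Put $X=1+S(\Pf)/(\Hf'+\sigma)$. Apply \eqref{vel} at fixed boson momenta, with $\eta^2=\Hf'+\sigma$. Together with Schwarz' inequality in $k$ this bounds $|(\psi,v(\Pf)A'\psi)|$ by
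\[
C\sqrt{\sigma'}\,\|(L+\sigma)^{1/2}\psi\|\Big(\int_{|k|\in I'}|k|\,\|X^{1/2}a(k)\psi\|^2dk\Big)^{1/2}.
\]
Removing one boson lowers $\Hf'+\sigma$ by at most a factor $2$. By \eqref{vel} it raises $S(\Pf)$ to at most $2S(\Pf)+2\sigma^2$. So the integral is at most $C(\psi,\Hf'X\psi)$, and $X\le(L+\sigma)/(\Hf'+\sigma)$. This takes care of the terms linear in $g$.

The terms quadratic in $g$ are bounded by
\[
C|g|^2\|A'\psi\|\sqrt\sigma\,\|(\Hf+\sigma)^{1/2}\psi\|.
\]
Now use $|g|\sqrt\sigma\le1$ and $\|A'\psi\|^2\le C\sigma'(\psi,\Hf'\psi)$. The last assertion follows from $\Hf\le L$.
\end{proof}

\end{document}
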